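# Haar measure is computable: a proof by counting translates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Haar measure of a computably compact computable metric group is computable (Rute; Pauly, Seon and Ziegler). We give a short proof directly from the definitions. If $n$ translates of an open set $U$ cover the group $k$ times, then $U$ has measure at least $k/n$. These bounds approach the measure of $U$, and computable compactness is exactly what is needed to recognize them.

## 1. The theorem and earlier proofs

**Theorem 1.** *Let $G$ be a computably compact computable metric space with a computable group operation. Then its Haar probability measure $\mu$ is computable.*

This is the main theorem of Pauly, Seon and Ziegler [PSZ, Theorem 2]. It appears earlier in a note of Rute [R, Proposition 18.5].

**Earlier proofs.** The shortest route I know in the literature locates $\mu$ as a point in the space $\mathcal P(G)$ of probability measures. It has four ingredients:

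1. $\mathcal P(G)$ is a computably compact computable metric space, whose computable points are the computable measures.
2. The invariant measures form an effectively closed subset of $\mathcal P(G)$.
3. This subset is a singleton, by uniqueness of Haar measure.
4. An effectively closed singleton in a computably compact computable metric space consists of a computable point.

This is the proof in [PSZ, §3], where (1) is cited and (2) is obtained through a space of pairs of disjoint open sets. To my knowledge, Rute's shorter argument follows the same pattern. Galatolo, Hoyrup and Rojas [GHR] had used this pattern for uniquely ergodic systems.

A second proof [PSZ, §§4–5] uses a bi-invariant metric, maximum packings, and partitions into sets with null boundary. There are also constructive existence proofs for the Haar integral, by Bishop [Bi] and by Coquand and Spitters [CS]. The latter adapts von Neumann's averaging of translates [vN]. These do more work, because they construct the integral as well as compute it.

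**What is new.** We replace (1)–(4) by one elementary lemma, proved in full below. The proof uses no space of measures, no singleton principle, no uniqueness theorem, no invariant metric and no modulus of continuity. It does not need computability of inversion. The algorithm only translates the given open set, forms finite unions and intersections, and tests whether the result is all of $G$.

I do not claim the lemma as a new fact of classical measure theory. It is a version for sets of von Neumann's description of the Haar integral. It is also closely related to Banakh's theorem that the Solecki submeasure agrees with Haar measure on closed sets [Ba, Theorem 11.1]. The contribution is to observe that this version has a very short direct proof and is already an algorithm for Theorem 1.

Section 3 contains the entire proof. Section 4 is independent of it and gives short replacements for the explicit algorithm of [PSZ, §4], including its variant without a computable group operation. The separate complexity results of [PSZ] for particular matrix groups are not treated here.

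## 2. Definitions

We use the standard notions, as in [PSZ]. A *computable metric space* $(X,d)$ comes with a dense sequence $D$ whose pairwise distances are uniformly computable. A *name* of an open set is an enumeration of balls, with centres in $D$ and rational radii, whose union is that set. Equivalently, it is a procedure that semidecides membership. Finite unions, finite intersections and preimages under computable maps are computable operations on names.

- $X$ is *computably compact* if it is compact and "$W=X$" is semidecidable from a name of an open set $W$.
- A Borel probability measure $\mu$ is *computable* if, from a name of an open set $U$, one can enumerate rationals with supremum $\mu(U)$.

The group in Theorem 1 is a topological group. Multiplication is continuous because it is computable. Inversion is continuous because its graph $\{(x,y):xy=e\}$ is closed and $G$ is compact.

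As in [PSZ, Fact 1], the Haar measure $\mu$ is the left- and right-invariant Borel probability measure supplied by Haar's classical theorem. Remark 3 shows that only existence and left invariance need to be assumed.

## 3. The proof

**Lemma 2.** *Let $G$ be a compact metrizable group, $D\subseteq G$ dense, $U\subseteq G$ open and $q\ge0$. Then $\mu(U)>q$ if and only if there are $a_1,\dots,a_n\in D$, repetitions allowed, such that*
$$
\#\{i: a_ix\in U\}>qn\qquad\text{for every }x\in G. \tag{$*$}
$$

*Proof.* Suppose $(*)$ holds. Integrating over $x$ and using left invariance gives $n\mu(U)>qn$.

Conversely, let $\mu(U)>q$. Since $U$ is the union of an increasing sequence of compact sets, some compact $K\subseteq U$ has $\mu(K)>q$. By compactness of $K$, there is an open neighbourhood $V$ of the identity with $VK\subseteq U$.

Each set $Vy$ meets $D$, so the open sets $V^{-1}b$ with $b\in D$ cover $G$. Take a finite subcover and make it disjoint. This partitions $G$ into Borel sets $P_j\subseteq V^{-1}b_j$, with $b_1,\dots,b_m\in D$.

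Fix $x\in G$. If $y\in P_j$ and $yx\in K$, then $b_jx\in Vyx\subseteq VK\subseteq U$. Thus the sets $P_j$ with $b_jx\in U$ cover $Kx^{-1}$, and right invariance gives
$$
\sum_{j:\;b_jx\in U}\mu(P_j)\;\ge\;\mu(Kx^{-1})\;=\;\mu(K).
$$

Choose an integer $N\geq 1$ with $N\mu(K)>q(N+m)$, and list each $b_j$ exactly $\lceil N\mu(P_j)\rceil$ times. The list has length $n\le N+m$. For every $x$, at least $N\mu(K)>qn$ of its entries send $x$ into $U$. ∎

*Proof of Theorem 1.* Let a name of $U$ be given. For each rational $q\ge 0$ and each list $a_1,\dots,a_n$ from $D$, compute a name of the open set
$$
W=\bigcup_{\substack{I\subseteq\{1,\dots,n\}\\ |I|>qn}}\ \bigcap_{i\in I}\ \{x: a_ix\in U\}.
$$
Condition $(*)$ says that $W=G$, which is semidecidable by computable compactness. Output $0$, run all these tests in parallel, and output $q$ whenever a test for $q$ succeeds. By Lemma 2, the outputs have supremum $\mu(U)$. ∎

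The sets $K$, $V$, $P_j$ and the numbers $\mu(P_j)$ serve only to show that a suitable list exists. The algorithm never computes them.

**Remark 3 (uniqueness is not hidden in the proof).** The first half of the proof of Lemma 2 uses only left invariance, and the second only right invariance. Together they show that $\rho(U)\le\lambda(U)$ for all open $U$, whenever $\rho$ is a right-invariant and $\lambda$ a left-invariant Borel probability measure. Outer regularity extends this inequality to Borel sets, and taking complements gives $\rho=\lambda$.

If $\mu$ is any left-invariant probability measure, then $\rho(E)=\mu(E^{-1})$ is right-invariant. So right invariance and uniqueness of $\mu$ both follow from the argument above.

**Corollary 4.** *Under the hypotheses of Theorem 1, $f\mapsto\int f\,d\mu$ is computable on $\mathcal C(G)$.*

*Proof.* This is the usual passage from measures to integrals. By computable compactness, find an integer $M$ with $|f|<M$ everywhere. After an affine rescaling, assume $0\le f\le1$. Then
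$$
\int f\,d\mu-\frac1N\;\le\;\frac1N\sum_{j=1}^N\mu\{f>j/N\}\;\le\;\int f\,d\mu .
$$
So Theorem 1 approximates $\int f\,d\mu$ from below. Applying this to $1-f$ approximates it from above. ∎

## 4. Two complements

In a computably compact computable metric space $X$, universal quantification over $X$ preserves semidecidability. We can therefore find finite $\delta$-nets in $D$ by search. Given a continuous $f$ and $\varepsilon>0$, we can also find a rational $\delta>0$ such that
$$
\forall x,y:\quad d(x,y)>\delta\ \text{ or }\ |f(x)-f(y)|<\varepsilon. \tag{$**$}
$$
The same applies to functions on $X\times X$.

### 4.1 An explicit algorithm with an error bound

Once a net and a modulus of continuity are given, the search in Section 3 can be replaced by one linear program.

**Proposition 5.** *Let $G$ be a compact metric group and $f\in\mathcal C(G)$. Suppose that every point is within distance $\delta$ of one of $a_1,\dots,a_n$. Suppose also that $|f(xy)-f(x'y')|\le\varepsilon$ whenever $d(x,x'),d(y,y')\le\delta$. Put*
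$$
v=\max_{w}\ \min_{j}\ \sum_{i} w_i\,f(a_ia_j),
$$
*where $w$ ranges over probability vectors of length $n$. Then $|v-\int f\,d\mu|\le\varepsilon$.*

*Proof.* Write $J=\int f\,d\mu$. Partition $G$ into Borel sets $P_i$ lying within distance $\delta$ of $a_i$, and put $p_i=\mu(P_i)$. By invariance, $x\mapsto f(xa_j)$ and $y\mapsto f(a_iy)$ both have integral $J$. Hence
$$
\sum_i p_if(a_ia_j)\ge J-\varepsilon\ \text{ for all }j,
\qquad
\sum_j p_jf(a_ia_j)\le J+\varepsilon\ \text{ for all }i.
$$
The first inequality gives $v\ge J-\varepsilon$, by taking $w=p$. The second gives, for every $w$,
$$
\min_j\sum_i w_if(a_ia_j)\le\sum_{i,j}w_ip_jf(a_ia_j)\le J+\varepsilon .\qquad ∎
$$

Replacing the entries $f(a_ia_j)$ by rationals within $\varepsilon$ changes $v$ by at most $\varepsilon$. So the Haar integral is within $2\varepsilon$ of the value of a rational $n\times n$ matrix game.

### 4.2 The variant without a computable group operation

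The theorem of [PSZ, §4] concerns a computable metric space $X$ that is a compact group with a bi-invariant metric. The operation need not be computable. Instead, the largest size $\kappa(n)$ of a set with pairwise distances $>2^{-n}$ is assumed computable. The conclusion is that the Haar integral is computable.

This follows from the next proposition, which does not mention a group. Its double counting is in the spirit of Christensen's uniqueness theorem for uniformly distributed measures [C].

**Proposition 6.** *Let $X$ be a computably compact computable metric space. Let $\mu$ be a Borel probability measure such that $\mu(B(x,r))$ does not depend on $x$. Then $f\mapsto\int f\,d\mu$ is computable on $\mathcal C(X)$.*

*Proof.* After rescaling, assume $|f|\le1$. Given a rational $\varepsilon\in(0,1)$, find $\delta$ satisfying $(**)$ and put $k(a,x)=\max(0,\delta-d(a,x))$. The number
$$
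c=\int k(a,x)\,d\mu(x)=\int_0^\delta\mu(B(a,r))\,dr
$$
does not depend on $a$. It is positive, because finitely many balls of any given radius cover $X$.

Search for finitely many points $a_i\in D$ and rationals $w_i\ge0$ such that $S(x)=\sum_iw_ik(a_i,x)$ satisfies $|S(x)-1|<\varepsilon$ for all $x$. This condition is semidecidable.

The search succeeds. Indeed, partition $X$ into finitely many Borel sets $P_i\subseteq B(a_i,c\varepsilon/2)$ with $a_i\in D$, and take $w_i=\mu(P_i)/c$. Since $k$ is symmetric and 1-Lipschitz in each variable,
$$
|S(x)-1|=\frac1c\,\Bigl|\sum_i\int_{P_i}\bigl(k(a_i,x)-k(a,x)\bigr)\,d\mu(a)\Bigr|\le\frac\varepsilon2 .
$$
Sufficiently close rational weights therefore pass the test.

For the points and weights found, put $s=\sum_iw_i>0$ and compute $Q=s^{-1}\sum_iw_if(a_i)$. Since $\int S\,d\mu=cs$, we have $|cs-1|\le\varepsilon$. Since $|f(x)-f(a_i)|<\varepsilon$ wherever $k(a_i,x)>0$, we have $|\int fS\,d\mu-csQ|\le\varepsilon cs\le2\varepsilon$. Therefore
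$$
\Bigl|\int f\,d\mu-Q\Bigr|
\le\Bigl|\int f(1-S)\,d\mu\Bigr|+\Bigl|\int fS\,d\mu-csQ\Bigr|+|cs-1|\,|Q|
\le4\varepsilon .\qquad ∎
$$

To deduce the theorem of [PSZ, §4], note that $B(x,r)=xB(e,r)$, so balls of equal radius have equal Haar measure. It remains to check computable compactness.

Search for a set $T_n$ of $\kappa(n)$ points of $D$ with pairwise distances $>2^{-n}$. One exists because strict inequalities survive small perturbations. By maximality, every point of $X$ is within $2^{-n}$ of $T_n$.

An open set $\bigcup_l B(z_l,r_l)$ equals $X$ if and only if
$$
\exists n\ \ \forall t\in T_n\ \ \exists l:\quad d(t,z_l)+2^{-n}<r_l ,
$$
and this condition is semidecidable. Sufficiency is the triangle inequality. For necessity, pass to a finite subcover. The continuous function $x\mapsto\max_l\,(r_l-d(x,z_l))$ then has a positive minimum, and any $n$ with $2^{-n}$ below that minimum works.
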